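\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-3em}The optimal deficit in Khinchin inequalities\\ for uniforms on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the deficit term of the sharp $L_p-L_2$ inequality for sums of random vectors uniform on Euclidean spheres, for all dimensions $d\ge2$ and all $p\ge2$. The extremiser changes at $p=4$. In the plane there is a second phase transition, at $p\approx2.45$.
\end{abstract}

\section{Introduction}

The moments of order $p\ge 2$ of a normalised weighted sum of independent uniforms on a sphere are at most the Gaussian ones \cite{BC,KK}. Jakimiuk, Tang and Tkocz \cite{JTT} showed that the gap is at least a constant multiple of the sum of the fourth powers of the weights. Their constant has the right order as the dimension grows. Here we determine its optimal value in the whole range of their theorem.

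\subsection{New results}

Let $\xi,\xi_1,\xi_2,\dots$ be independent and uniform on the unit sphere $S^{d-1}\subset\R^d$. Let $Z$ be an independent centred Gaussian vector with covariance $\frac1dI_d$, and write
\[
\mu_p=\E|Z|^p=\frac{\Gamma(\frac{p+d}2)}{(\frac d2)^{p/2}\Gamma(\frac d2)},\qquad \nu_p=\E\left|\frac{\xi_1+\xi_2}{\sqrt2}\right|^p .
\]
Sums with one, two and infinitely many equal weights give rise to the constants
\[
C_1=\mu_p-1,\qquad C_2=2(\mu_p-\nu_p),\qquad C_\infty=\frac{p(p-2)}{4(d+2)}\,\mu_p .
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p\ge2$. For all $n\ge1$ and all real $a_1,\dots,a_n$ with $\sum a_j^2=1$,
\begin{equation}\label{eq:main}
\E\left|\sum_{j=1}^na_j\xi_j\right|^p\le\E|Z|^p-c^*_{p,d}\sum_{j=1}^na_j^4,
\end{equation}
where
\[
c^*_{p,d}=\begin{cases}C_1,&p\ge4,\\ C_\infty,&2\le p\le4,\ d\ge3,\\ \min\{C_2,C_\infty\},&2\le p\le4,\ d=2.\end{cases}
\]
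For every $p$ and $d$, this constant is the largest possible. When $d=2$, there is $p_0\in(2,3)$ such that $C_2<C_\infty$ for $2<p<p_0$ and $C_2>C_\infty$ for $p_0<p<4$.
\end{theorem}

\emph{Remark.} Numerically, $p_0\approx2.45$. For $2<p\le4$, the constant of \cite[Theorem 1]{JTT} equals $C_\infty/(2\mu_{p-4})$. It thus loses a factor of at least $2$, and an unbounded factor when $d=2$ and $p\downarrow2$. For $p>4$ it grows quadratically in $p$, while $C_1$ grows superexponentially.

\medskip
Two further results are used in the proof. The first gives the optimal constant in \cite[Theorem 2]{JTT}, in a part of its range.

\begin{theorem}\label{thm:diag}
Let $d\ge3$, $2<p<4$ and $p+d\ge6$. If $\sum_{j=1}^na_j^2=1$, then
\[
\E\left|\sum_{j=1}^na_j\xi_j\right|^p\le\E\left|\sum_{j=1}^n\frac{\xi_j}{\sqrt n}\right|^p-C_\infty\sum_{j=1}^n\left(a_j^2-\frac1n\right)^2 .
\]
No larger constant works for all $n$.
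\end{theorem}

The second identifies the extremisers when $\sum a_j^4$ is prescribed.

\begin{theorem}\label{thm:fixed}
Let $d\ge2$, $n\ge 2$ and $\frac1n\le q\le1$. Consider $\E|\sum_{j=1}^n a_j\xi_j|^p$ under the constraints $\sum a_j^2=1$, $\sum a_j^4=q$. If $p\ge4$, its maximum is attained at a vector $(\alpha,\beta,\dots,\beta)$ with $\alpha\ge\beta\ge0$. Its minimum is attained at a vector $(\alpha,\dots,\alpha,\beta,0,\dots,0)$ with $\alpha\ge\beta\ge0$. If $2<p<4$ and $p+d\ge6$, the maximum and the minimum are interchanged. Moreover, for $p\ge4$,
\begin{equation}\label{eq:env}
\E\left|\sum_{j=1}^na_j\xi_j\right|^p\le\E\left|q^{1/4}\xi+(1-\sqrt q)^{1/2}Z\right|^p,
\end{equation}
and the right-hand side is the supremum over all $n$ and all admissible weights.
\end{theorem}

\subsection{Previous work}

Without a deficit, \eqref{eq:main} is due to K\"onig and Kwapie\'n \cite{KK} and to Baernstein and Culverhouse \cite{BC}. For random signs ($d=1$), a deficit was obtained by Jakimiuk \cite{J} for $p\ge3$, and by Bara\'nski, Murawski, Nayar and Oleszkiewicz \cite{BMNO} for $p\ge4$. The case $d\ge2$ was first treated in \cite{JTT}. Ch\'avez and Sheng \cite{CS} then considered even integers $p$ and a wide class of distributions. Applied to marginals of the sphere, their result gives \eqref{eq:main} for even $p\ge4$ with the constant $\frac2{d+2}\mu_p$, which is smaller than $C_1$ when $p>4$.

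The closest result to ours is that of Gao and Qian \cite{GQ}. For random signs, they proved that the optimal constant is $\mu_p-1$ when $p\ge4$, as conjectured in \cite{J}, and that this value fails when $2<p<4$. The analogue of Theorem \ref{thm:fixed} for random signs and $p\ge5$ comes from \cite{BMNO}, with \eqref{eq:env} recorded in \cite{GQ}. For $p\ge4$ we follow the plan of \cite{GQ}, which is to prove \eqref{eq:env} and then the convexity in $q$ of its right-hand side. Both steps require different arguments for spheres.

For $2<p<4$, we know of no earlier determination of the optimal constant in any dimension. In low dimensions we use Haagerup's Fourier method \cite{Haa}, with a change of variables in the spirit of Nazarov and Podkorytov \cite{NP}. The transition at $p_0$ resembles those in the sharp lower Khinchin inequalities \cite{Haa,Ko}. We do not address random signs with $2<p<4$, nor the optimal constant in Theorem \ref{thm:diag} outside the stated range.

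\section{Proofs}

We put $m=d/2$, $s=p/2$ and $b=\frac1{d+2}=\frac{1}{2(m+1)}$. For $x\in\R_+^n$, let $S_x=\sum\sqrt{x_j}\xi_j$, and let $S_x^i$, $S_x^{ij}$ be this sum with the indicated terms removed. Let $\theta$ be one coordinate of $\xi$. Distinct random objects in a formula are independent.

We write $L=\frac1{2d}\Delta$ and $P^r_\e(v)=\E|v+\sqrt\e Z|^r$ for $\e>0$, $r>-d$. The function $P^r_\e$ is smooth and satisfies $\partial_\e P^r_\e=LP^r_\e$. It is subharmonic for $r\ge0$ and superharmonic for $2-d\le r\le0$. For $r>2-d$ we have $LP^r_\e=\frac{r\mu_r}{2\mu_{r-2}}P_\e^{r-2}$. Hence, for $p>2$,
\begin{equation}\label{eq:kappa}
L^2P^p_\e=\kappa P_\e^{p-4},\qquad \kappa=s(s-1)\frac{\mu_p}{\mu_{p-4}},\qquad C_\infty=b\kappa\mu_{p-4}.
\end{equation}
We often use that $\E h(v+r\xi)$ is nondecreasing in $r\ge0$ when $h$ is subharmonic. Whenever we apply the central limit theorem, the moments converge too, because higher moments are bounded by Khinchin's inequality.

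\subsection{Overview}

When $p+d\ge6$, the function $|v|^{p-4}$ is sub- or superharmonic. An exact formula for the differences of the partial derivatives of $x\mapsto\E|S_x|^p$ (Lemma \ref{lm:der}) then gives everything we need (Lemmas \ref{lm:three}--\ref{lm:profile}).

This leaves $d=2$, $2<p<4$ and $d=3$, $2<p<3$. If all $x_j\le\frac12$, Haagerup's method reduces the problem to one function of a real variable (Lemma \ref{lm:haa}). If some $x_j>\frac12$, we condition on the remaining summands and use a quadratic majorant (Lemma \ref{lm:quad}). This reduces the problem to two summands.

\subsection{Main lemmas}

Let $\eta_k$ be the projection onto $\R^d$ of a uniform vector on $S^{d+2k-1}$. Thus $\eta_0=\xi$, and $|\eta_k|^2$ has the distribution $\mathrm{Beta}(m,k)$ for $k\ge1$. We write $U=\eta_1$, which is uniform in the ball, and $B=\eta_2$. We express characteristic functions at $\omega\in\R^d$ through $u=|\omega|^2/(2d)$, so that $L$ acts as multiplication by $-u$. The characteristic function of $Z$ is $e^{-u}$, and that of $\sqrt x\,\eta_k$ is $f_k(xu)$, where
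\[
f_k(y)=\sum_{l\ge0}\frac{(-my)^l}{l!\,(m+k)_l}.
\]
Comparing coefficients gives
\begin{equation}\label{eq:f}
f_k'=-\frac m{m+k}f_{k+1},\qquad f_0=f_1-2byf_2,\qquad (y^mf_1)'=my^{m-1}f_0 .
\end{equation}

Formula \eqref{eq:d1} below is in \cite[Lemma 3]{JTT}; see also \cite{BC}. Formula \eqref{eq:d2} is a form of Lommel's integral.

\begin{lemma}\label{lm:der}
Let $\Psi$ be smooth on $\R^d$ and $F(x)=\E\Psi(S_x)$. Then
\begin{align}
\partial_iF&=\E L\Psi\big(S_x^i+\sqrt{x_i}\,U\big),\label{eq:d1}\\
\partial_iF-\partial_jF&=-2b(x_i-x_j)K_{ij},\label{eq:d2}
\end{align}
where
\[
K_{ij}=\E L^2\Psi\Big(S_x^{ij}+\sqrt V\big(\sqrt{x_i}\,U+\sqrt{x_j}\,U'\big)\Big).
\]
Here $U'$ is a copy of $U$, and $V$ has density $(m+1)v^m$ on $(0,1)$.
\end{lemma}

\begin{proof}
These are identities between compactly supported distributions, so it is enough to compare Fourier transforms. The first reads $\partial_xf_0(xu)=-uf_1(xu)$. For the second, \eqref{eq:f} gives
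\[
\frac{\dd}{\dd v}\Big[v^m\big(f_1(vy)f_0(vz)-f_0(vy)f_1(vz)\big)\Big]=(y-z)v^mf_1(vy)f_1(vz).
\]
Integrate over $(0,1)$, take $y=x_iu$, $z=x_ju$, and multiply by $-u$.
\end{proof}

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $x_1\ge x_2\ge x_3\ge0$. With $e_1,e_2$ fixed, $e_3$ ranges over a closed interval, as the graph of $t^3-e_1t^2+e_2t$ shows. In the interior of this interval, $x_1>x_2>x_3>0$. At the right endpoint $x_2=x_3$, and at the left endpoint $x_1=x_2$ or $x_3=0$.

\begin{lemma}\label{lm:three}
Fix $e_1,e_2$ and $x_4,\dots,x_n$. If $L^2\Psi$ is subharmonic, then $F$ is nondecreasing in $e_3$. If $L^2\Psi$ is superharmonic, then $F$ is nonincreasing in $e_3$.
\end{lemma}

\begin{proof}
In the interior, $\dd x_i/\dd e_3=\prod_{j\in\{1,2,3\}\setminus\{i\}}(x_i-x_j)^{-1}$. By \eqref{eq:d2},
\[
\frac{\dd F}{\dd e_3}=\frac1{x_2-x_3}\left(\frac{\partial_1F-\partial_2F}{x_1-x_2}-\frac{\partial_1F-\partial_3F}{x_1-x_3}\right)=2b\,\frac{K_{13}-K_{12}}{x_2-x_3}.
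\]
Condition on $V$ and $|U'|$, and put $\lambda=\sqrt V|U'|\le1$. The arguments of $L^2\Psi$ in $K_{12}$ and $K_{13}$ consist of a common part plus, respectively, the independent vectors
\[
\lambda\sqrt{x_2}\,\xi_2+\sqrt{x_3}\,\xi_3\qquad\text{and}\qquad\sqrt{x_2}\,\xi_2+\lambda\sqrt{x_3}\,\xi_3 .
\]
These are rotationally invariant. Their squared lengths are distributed as the two sides of the pointwise inequality
\[
\lambda^2x_2+x_3+2\lambda\sqrt{x_2x_3}\,\theta\ \le\ x_2+\lambda^2x_3+2\lambda\sqrt{x_2x_3}\,\theta .
\]
So $K_{12}\le K_{13}$ in the subharmonic case, and $K_{12}\ge K_{13}$ in the superharmonic case.
\end{proof}

\begin{lemma}\label{lm:super}
Let $2<p<4$, $p+d\ge6$ and $\Psi=P^p_\e$. If $\sum x_j=1$ and $x_1=\max_j x_j$, then $bK_{1j}\ge(1+\e)^{s-2}C_\infty$ for all $j\ge2$.
\end{lemma}

\begin{proof}
The function $h=P_\e^{p-4}$ is superharmonic. Put $u_0=\E h(S_x)$ and $u_i=\E h(S_x^i+\sqrt{x_i}U)$. Lengthening an independent rotationally invariant summand decreases the expectation of $h$. Hence $K_{1j}\ge\kappa u_1$ and $u_1\ge u_0$.

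Let $M(x,\e)=\E P_\e^{p-2}(S_x)$ and $c=(s-1)\mu_{p-2}/\mu_{p-4}>0$. Then $\partial_\e M=cu_0$, and $\partial_iM=cu_i$ by \eqref{eq:d1}. Since $L^2P_\e^{p-2}=cLh\le0$, formula \eqref{eq:d2} shows that $u_i\ge u_j$ whenever $x_i\ge x_j$. In particular, $u_1$ is the largest of $u_0,\dots,u_n$, and $M$ is Schur-convex in $x$. Appending zeros to $x$ and using the central limit theorem, we get $M\ge(1+\e)^{s-1}\mu_{p-2}$.

The function $M$ is homogeneous of degree $s-1$ in $(x,\e)$. Euler's identity (compare the Stein-type identity for signs in \cite{BMNO}) gives
\[
(1+\e)u_1\ge\e u_0+\sum_ix_iu_i=\frac{s-1}{c}M\ge(1+\e)^{s-1}\mu_{p-4}.
\]
It remains to use \eqref{eq:kappa}.
\end{proof}

\begin{lemma}\label{lm:profile}
Let $p>4$ and $G(t)=\E|\sqrt t\,\xi+\sqrt{1-t}\,Z|^p$. Then $q\mapsto G(\sqrt q)$ is convex on $[0,1]$.
\end{lemma}

\begin{proof}
Let $r=p-4$ and $0<t<1$. By \eqref{eq:f},
\[
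\partial_t\big[f_0(tu)e^{-(1-t)u}\big]=-2btu^2f_2(tu)e^{-(1-t)u}.
\]
Thus $G'(t)=-2b\kappa tM(t)$, where $M(t)=\E|\sqrt tB+\sqrt{1-t}Z|^r$. It suffices to show that $M'\le0$. Differentiating $f_2(tu)e^{-(1-t)u}$ in the same way, we find that $M'(t)$ is a positive multiple of
\[
\frac m{m+2}\E\chi(\sqrt t\,\eta_3)-\E\chi(\sqrt t\,B),\qquad\chi=P_{1-t}^{r-2}>0 .
\]
The density of $\eta_3$ at $v$ is $\frac{m+2}2(1-|v|^2)$ times that of $B$. This proves $M'\le0$ when $m\le2$.

Let $m>2$. We claim that $\chi(\lambda v)\le\lambda^{-2}\chi(v)$ for $0<\lambda\le1$. If $r\ge2$, then $\chi$ is radial and subharmonic, so $\chi(\lambda v)\le\chi(v)$. If $r<2$, then $|v|^{r-2}$ is superharmonic, so
\[
\chi(\lambda v)=\lambda^{r-2}P^{r-2}_{(1-t)/\lambda^2}(v)\le\lambda^{r-2}\chi(v),
\]
and the claim follows. Finally, $\eta_3$ is distributed as $\sqrt WB$, where $W$ has density $(m+2)w^{m+1}$ on $(0,1)$. Since $\frac m{m+2}\E W^{-1}=\frac m{m+1}<1$, we get $M'\le0$.
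\end{proof}

We turn to the Fourier method. Let $1<s<2$ and $f=f_0$. By scaling, $\int_0^\infty(f(ru)-1+ru)u^{-s-1}\dd u$ is a constant multiple of $r^s$. We average over $r=|S_x|^2$ and over $r=|Z|^2$; the second average identifies the constant. For $\sum x_j=1$, this gives
\begin{equation}\label{eq:fourier}
\mu_p-\E|S_x|^p=\frac{C_\infty}{b\,\Gamma(2-s)}\int_0^\infty\Big(e^{-u}-\prod_jf(x_ju)\Big)\frac{\dd u}{u^{s+1}} .
\end{equation}
For real $t\ge2$, define
\[
\Phi(t)=\frac{C_\infty}{b\,\Gamma(2-s)}\,t\int_0^\infty\big(e^{-u}-|f(u/t)|^t\big)\frac{\dd u}{u^{s+1}} .
\]
By \eqref{eq:fourier}, $\Phi(2)=C_2$.

\begin{lemma}\label{lm:haa}
Let $d\in\{2,3\}$ and $1<s<2$. Then $t^{s+0.8}(\Phi(t)-C_\infty)$ is nondecreasing on $[2,\infty)$. Consequently, $\Phi\ge\min\{C_2,C_\infty\}$ there.
\end{lemma}

\begin{proof}
We have $f(y)=J_0(2\sqrt y)$ for $d=2$ and $f(y)=\sin(\sqrt{6y})/\sqrt{6y}$ for $d=3$. Let $y_1$ be the first zero of $f$, so that $1/y_1=0.691..$ and $0.607..$, respectively. In both cases $|f|\le0.403<e^{-0.9}$ on $[y_1,\infty)$. Let $y(\tau)$ be the inverse of the increasing bijection $\tau=-\log f(y)$ from $[0,y_1)$ to $[0,\infty)$.

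\emph{Step 1: bounds on $y(\tau)$.} By \eqref{eq:f},
\[
y'=\frac{f_0}{f_1}=1-2by-y^2k(y),\qquad k(y)=\frac{2b}y\left(\frac{f_2(y)}{f_1(y)}-1\right).
\]
The zeros $z_l$ of $f_1$ are real and larger than $y_1$, and $f_1(y)=\prod_l(1-y/z_l)$; see \cite[Chapter XV]{Wat}. So $f_2/f_1=\frac{m+1}m\sum_l(z_l-y)^{-1}$ has positive Taylor coefficients, and $k$ increases on $[0,y_1]$. We have $k(0)=\frac m{(m+1)^2(m+2)}$, and $k(y_1)$ is determined by $f_0(y_1)=0$. In both dimensions, this gives
\[
\lambda_0^2:=\tfrac1{10}\le b^2+k(y)\le(1/y_1-b)^2=:\lambda_1^2\le\tfrac15 .
\]
The function $\zeta=y/(1-by)$ satisfies $\zeta'=1-(b^2+k)\zeta^2$ and $\zeta(0)=0$. Comparison with the constant-coefficient equations yields
\[
\lambda_0\coth(\lambda_0\tau)\le1/y-b\le\lambda_1\coth(\lambda_1\tau).
\]
Put $\omega=1/y-1/\tau-b$. Since $\max\{0,\frac z3-\frac{z^3}{45}\}\le\coth z-\frac1z\le\min\{1,\frac z3\}$ for $z>0$, we get
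\[
\frac1{30}-\frac{\tau^2}{4500}\le\frac\omega\tau\le\frac1{15},\qquad b\le b+\omega\le0.7 .
\]
Let $\sigma=s-1$, $w=\tau/y=1+\tau(b+\omega)$ and
\[
g(\tau)=\frac1{\tau^2}\left(\frac{w^s-1}s-b\tau\right)=\frac\omega\tau+\frac1{\tau^2}\int_1^w(z^\sigma-1)\,\dd z .
\]
As $0\le z^\sigma-1\le\sigma(z-1)$ for $z\ge1$, we conclude that
\begin{equation}\label{eq:g}
g\ge0.032\ \text{ on }(0,1.4],\qquad 0\le g\le0.067+\sigma/4\ \text{ on }(0,\infty).
\end{equation}

\emph{Step 2: monotonicity.} Integration by parts gives
\[
\int_0^\infty\big(e^{-ty}-f(y)^t\mathbf 1_{y<y_1}\big)\frac{\dd y}{y^{s+1}}=\frac ts\int_0^\infty e^{-t\tau}\big(y(\tau)^{-s}-\tau^{-s}\big)\dd\tau .
\]
The contributions at $0$ cancel because $\tau=y+O(y^2)$ and $s<2$. We also have $\Gamma(2-s)=t^{2-s}\int_0^\infty e^{-t\tau}\tau^{1-s}\dd\tau$. Therefore
\[
\frac{b\,\Gamma(2-s)}{C_\infty}\,t^{s+0.8}\big(\Phi(t)-C_\infty\big)=t^{2.8}\int_0^\infty e^{-t\tau}\tau^{1-\sigma}g(\tau)\,\dd\tau-\int_{y_1}^\infty t^{1.8}|f(y)|^t\frac{\dd y}{y^{s+1}} .
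\]
The last integrand is nonincreasing in $t\ge2$, since $|f|<e^{-0.9}$. The derivative of the first term on the right is a positive multiple of
\[
I=\int_0^\infty e^{-z}z^{1-\sigma}(2.8-z)\,g(z/t)\,\dd z .
\]
For $z\le2.8$ we have $z/t\le1.4$. So, by \eqref{eq:g},
\[
I\ge0.032\,\Gamma(2-\sigma)(0.8+\sigma)-\Big(0.035+\frac\sigma4\Big)\,2.8^{-\sigma}\int_{2.8}^\infty e^{-z}z(z-2.8)\,\dd z .
\]
The last integral is $4.8e^{-2.8}<0.3$. Using $\Gamma(2-\sigma)\ge0.88$ and $2.8^\sigma\ge1+\sigma$, we obtain
\begin{align*}
2.8^\sigma I&\ge0.028(0.8+\sigma)(1+\sigma)-0.3(0.035+\sigma/4)\\
&=0.0119-0.0246\sigma+0.028\sigma^2>0 .
\end{align*}
This proves the monotonicity. Hence $\Phi(t)-C_\infty\ge(2/t)^{s+0.8}(C_2-C_\infty)$, which gives the last assertion.
\end{proof}

The next lemma handles a dominant weight. Let $H(\beta)=\E|\xi_1+\sqrt\beta\,\xi_2|^p$ and $\rho=2-s$.

\begin{lemma}\label{lm:quad}
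Let $d=2$, $2<p<4$, or $d=3$, $2<p<3$. For $0\le\beta_0\le1$ and $\beta\ge0$,
\[
H(\beta)\le H(\beta_0)+H'(\beta_0)(\beta-\beta_0)+m2^{-\rho}\Lambda(\beta-\beta_0)^2,
\]
where $\Lambda=\frac{s(s-1)}2\,0.46^{\rho}$ if $d=2$, and $\Lambda=1.09\,C_\infty$ if $d=3$.
\end{lemma}

\begin{proof}
Since $f_0''=2bmf_2$, letting $\e\downarrow0$ in \eqref{eq:kappa} shows that $H$ is $C^2$, with
\begin{equation}\label{eq:H1}
H''(\beta)=2mC_\infty\frac{N_\rho(\beta)}{\mu_{-2\rho}},\qquad N_\rho(\beta)=\E|\xi+\sqrt\beta B|^{-2\rho}.
\end{equation}
For $\beta\le1$, the expansion of spherical means in powers of the Laplacian gives $H(\beta)=\hyp(-s,1-m-s;m;\beta)$. Moreover, $H(\beta)=\beta^sH(1/\beta)$. Differentiating termwise,
\begin{equation}\label{eq:H2}
H''(\beta)=s(s-1)\,y^\rho\,\hyp(\rho,1-m-s;m;y),\qquad y=1/\beta\le1 .
\end{equation}

\emph{Case 1: $d=3$.} Here $\frac12<\rho<1$. It suffices to show that $2^\rho N_\rho\le1.09\,\mu_{-2\rho}$. By Newton's theorem, $N_{1/2}\le1$. Comparing \eqref{eq:H1} with \eqref{eq:H2} and letting $\rho\uparrow1$, we get for $\beta\ge1$
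\[
N_1(\beta)=5y\,\hyp(1,-\tfrac32;\tfrac32;y)\le5y-5y^2+y^3+\tfrac14y^4 .
\]
Indeed, the series begins $1-y+y^2/5$, its further coefficients are positive, and its value at $1$ is $\frac14$. The quartic has second derivative at most $-1$ on $[0,1]$. At $y=\frac23$ its value is $\frac{118}{81}$ and its slope is $-\frac1{27}$. So it is less than $1.46$ on $[0,1]$. For $\beta<1$ we have $N_1(\beta)\le N_1(1)$, since $|v|^{-2}$ is subharmonic on $\R^3\setminus\{0\}$.

By H\"older's inequality, $N_\rho\le1.46^{2\rho-1}$. Thus $\log(2^\rho N_\rho/\mu_{-2\rho})$ is at most
\[
\ell(\rho)=\rho\log\tfrac43+(2\rho-1)\log1.46+\log\Gamma(\tfrac32)-\log\Gamma(\tfrac32-\rho).
\]
We have $\ell(\frac34)=0.0809..$, $\ell'(\frac34)=-0.041..$, and $\ell''\le-\pi^2/6$ on $[\frac12,1]$. Hence $\ell<0.082<\log1.09$.

\emph{Case 2: $d=2$.} Here $0<\rho<1$. Let $A=0.23$ and $\phi=H''/(s(s-1))$. By Taylor's formula with integral remainder, it suffices to prove
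\begin{equation}\label{eq:goal}
\phi\le A^\rho\ \text{ on }[0,1],\qquad\int_1^T(T-\beta)\big(A^\rho-\phi(\beta)\big)\dd\beta\ge0\ \text{ for }T\ge1 .
\end{equation}
Let $\beta\ge1$, $y=1/\beta$ and $z=A\beta$. By Euler's integral, $\hyp(\rho,-s;1;y)=\E(1-yX)^s$ with $X\sim\mathrm{Beta}(\rho,1-\rho)$. For $0\le v\le1$ we have $(1-v)^s\le1-sv+(s-1)v^2$, because the Taylor coefficients of order at least $2$ are positive and add up to $s-1$. So \eqref{eq:H2} gives
\begin{equation}\label{eq:J}
A^\rho-\phi(\beta)\ge\rho\beta^{-\rho}J,\qquad J=\int_1^zv^{\rho-1}\dd v+(2-\rho)y-\frac{1-\rho^2}2y^2 .
\end{equation}

\textbf{Claim.} $J\ge\rho^2(z+y-1-\frac1{48})$ for $1\le\beta\le4$, and $J\ge0$ for $\beta\ge4$.

For the second assertion, note that $J\ge\log z+y-y^2/2$. This bound increases with $\beta$ and is positive at $\beta=4$.

For the first, note that $\partial_\rho^3J=\int_1^zv^{\rho-1}\log^3v\,\dd v\ge0$. Hence $J$ dominates its quadratic Hermite interpolant in $\rho$ with nodes $0,1,1$:
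\[
J\ge(1-\rho)^2Q_0+\rho(1-\rho)Q_1+\rho^2(z+y-1),
\]
where
\[
Q_0=\log z+2y-y^2/2,\qquad Q_1=3(z+y-1)-z\log z-y^2 .
\]
Since $\dd Q_0/\dd\beta=y(1-y)^2\ge0$, we have $Q_0\ge\log A+\frac32>0.03$. Next, $A(3-\log A)>1.028$, so
\[
y(Q_1+0.05)\ge\chi(y):=(1-y)^3+0.23\log y+0.028+0.05y .
\]
On $[\frac14,\frac9{10}]$ the function $\chi$ is convex, as $6y^2(1-y)\ge0.23$ there. It is positive on this interval because $\chi(\frac58)=0.0038..$ and $\chi'(\frac58)=-0.0038..$. On $[\frac9{10},1]$ we have $\chi\ge0.23\log0.9+0.028>0$. Thus $Q_1\ge-0.05$. The claim follows from $0.03(1-\rho)^2-0.05\rho(1-\rho)\ge-\rho^2/48$.

\smallskip
At $\beta=1$, the claim and \eqref{eq:J} give $\phi(1)\le A^\rho$. On $[0,1]$ we have $H(\beta)=\sum_l\binom sl^2\beta^l$, so $\phi$ increases there. This proves the first part of \eqref{eq:goal}.

For the second part, let $W(T)=\int_1^T(T-\beta)J\,\dd\beta$. For $1<T\le4$, the claim gives $W(T)\ge\frac12\rho^2(T-1)^2(E(T)-\frac1{48})$, where
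\[
E(T)=\frac{A(T+2)}3-1+\frac{2(T\log T-T+1)}{(T-1)^2}.
\]
This is the average of the convex function $A\beta+1/\beta-1$ at $\beta=1+(T-1)v$ against the density $2(1-v)$ on $(0,1)$. So $E$ is convex. From $E(3.5)=0.0247..$ and $E'(3.5)=-0.0049..$ we get $E>0.022>\frac1{48}$ on $(1,4]$. Moreover,
\[
W'(4)\ge\rho^2\left(7.5A-3+\log4-\tfrac1{16}\right)>0,
\]
and $W''=J\ge0$ on $[4,\infty)$. Hence $W\ge0$ on $[1,\infty)$.

Finally, $\psi(\beta)=(T-\beta)\beta^{-\rho}$ is convex and decreasing on $[1,T]$, with $\psi(T)=0$. Integrating by parts twice,
\[
\int_1^T\psi J\,\dd\beta=-\psi'(T)W(T)+\int_1^T\psi''W\,\dd\beta\ge0 .
\]
Together with \eqref{eq:J}, this completes the proof of \eqref{eq:goal}.
\end{proof}

\subsection{An auxiliary lemma}

To compare the constants, we use Descartes' rule of signs in the following form (see \cite{Kar}). If a nonzero signed measure on $(0,\infty)$ changes sign at most $k$ times, then its Mellin transform has at most $k$ real zeros, counted with multiplicity, in the open interval of convergence.

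\begin{lemma}\label{lm:const}
\textup{(i)} If $d=2$, there is $s_0\in(1,\frac32)$ such that $C_2<C_\infty$ for $1<s<s_0$ and $C_2>C_\infty$ for $s_0<s<2$.

\textup{(ii)} If $d=3$ and $1<s\le\frac32$, then $C_2\ge1.045\,C_\infty$.

\textup{(iii)} If $d=2$ and $1<s<2$, then $C_2\ge\frac{s(s-1)}2\,0.46^{2-s}$.
\end{lemma}

\begin{proof}
Let $\varphi\propto u^{m-1}e^{-mu}$ be the density of $|Z|^2$. Let $\alpha\propto(u(2-u))^{m-3/2}\mathbf 1_{(0,2)}$ be the density of $1+\theta$, which is distributed as $\frac12|\xi_1+\xi_2|^2$. Then
\[
\nu_p=\frac{2^s\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}\quad(d=2),\qquad\nu_p=\frac{2^s}{s+1}\quad(d=3).
\]
We regard $C_2$ and $C_\infty$ as analytic functions of $s>\frac12-m$. Both vanish at $s=0$ and $s=1$. The ratio $R=C_2/C_\infty$ extends analytically to these points, and $R\to-\infty$ as $s\downarrow\frac12-m$.

Take $\lambda=1$ if $d=2$ and $\lambda=1.045$ if $d=3$. Since $s(s-1)\mu_p=\int u^s(u^2\varphi)''\dd u$, we have
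\[
C_2-\lambda C_\infty=\int_0^\infty u^s(Q\varphi-2\alpha)\,\dd u,\qquad Q(u)=2-\lambda m\left(\tfrac12-u+bmu^2\right).
\]
The quadratic $Q$ is concave and positive on $[0,2]$. On $(0,2)$, the ratio
\[
Q\varphi/\alpha\propto u^{1/2}(2-u)^{3/2-m}e^{-mu}Q(u)
\]
is log-concave. So the signs of $Q\varphi-2\alpha$ form a subsequence of $-,+,-,+,-$. Discounting the zeros at $s=0,1$, we see that $R-\lambda$ has at most two zeros.

Let $\gamma$ be Euler's constant. For $d=2$,
\[
R(1)=8(\log2-\gamma)=0.927..,\qquad R(\tfrac32)=1.034..,\qquad R(2)=1,
\]
which gives (i). For $d=3$,
\[
R(1)=10(\tfrac{19}6-\gamma-\log12)=1.0454..,\qquad R(\tfrac32)=1.053..,\qquad R(2)=1 .
\]
Thus $R-\lambda$ vanishes in $(-1,1)$ and in $(\frac32,2)$, hence nowhere in $[1,\frac32]$. This gives (ii).

For (iii), let $k(u)=\E(|Z|^2-u)_+-\E(1+\theta-u)_+$. As above, $k''=\varphi-\alpha$ changes sign at most three times. Both $k$ and $k'$ vanish at $0$ and at $\infty$, so $k$ changes sign at most once. Consider
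\[
D(s)=\frac{C_2}{s(s-1)}-\frac12\,0.46^{2-s}=\int_0^\infty u^{s-2}\Big(2k(u)\,\dd u-\tfrac12\,\delta_{1/0.46}(\dd u)\Big).
\]
The measure changes sign at most three times, so $D$ has at most three zeros in $(-\frac12,\infty)$. We have
\begin{gather*}
D(1)=2(\log2-\gamma)-0.23=0.0018..,\qquad D(2)=0,\\
2D'(2)=1-4\gamma+3\log2+\log0.46=-0.0059..\,.
\end{gather*}
Also, $D\to-\infty$ as $s\downarrow-\frac12$ and $D\to+\infty$ as $s\to\infty$. So $D$ vanishes in $(-\frac12,1)$, at $2$, and in $(2,\infty)$. Therefore $D>0$ on $[1,2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $x_j=a_j^2$ and $q=\sum x_j^2$. For $p=2$ and $p=4$, \eqref{eq:main} is an identity, because $\E|S_x|^2=1$ and $\E|S_x|^4=\mu_4-\frac2dq$. The assertion about $p_0=2s_0$ is Lemma \ref{lm:const}(i). Cases 1 and 2 below use the inequalities of Theorems \ref{thm:fixed} and \ref{thm:diag}, which are proved independently in the next subsection.

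\emph{Case 1: $p>4$.} By \eqref{eq:env} and Lemma \ref{lm:profile},
\[
\E|S_x|^p\le G(\sqrt q)\le(1-q)G(0)+qG(1)=\mu_p-C_1q .
\]

\emph{Case 2: $2<p<4$ and $p+d\ge6$.} Append zeros to $x$, apply Theorem \ref{thm:diag}, and let $n\to\infty$. Since $\sum(x_j-\frac1n)^2=q-\frac1n$, we get $\E|S_x|^p\le\mu_p-C_\infty q$.

\emph{Case 3: $d=2$, $2<p<4$, or $d=3$, $2<p<3$.} Let $c=\min\{C_2,C_\infty\}$. By Lemma \ref{lm:const}(ii), $c=c^*_{p,d}$. We may assume that all $x_j$ are positive.

Suppose first that all $x_j\le\frac12$. The AM--GM inequality gives $\prod f(x_ju)\le\sum x_j|f(x_ju)|^{1/x_j}$. By \eqref{eq:fourier} and Lemma \ref{lm:haa},
\[
\mu_p-\E|S_x|^p\ge\sum_jx_j^2\,\Phi(1/x_j)\ge cq .
\]

Suppose now that $t=x_1>\frac12$. Put $Y=|S_x^1|^2$ and $q_2=t^2+(1-t)^2$. Then
\[
\E Y=1-t,\qquad m\operatorname{Var}Y=(1-t)^2-\sum_{j\ge2}x_j^2=q_2-q\in[0,\tfrac14].
\]
Apply Lemma \ref{lm:quad} with $\beta=Y/t$ and $\beta_0=(1-t)/t$. Since $(2t)^{-\rho}\le1$,
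\[
\E|S_x|^p=t^s\,\E H(Y/t)\le t^sH(\beta_0)+\Lambda(q_2-q).
\]
The first term on the right is the moment of a sum of two vectors:
\[
t^sH(\beta_0)=\E\big(1+2\sqrt{t(1-t)}\,\theta\big)^s=\sum_{l\ge0}\binom s{2l}\E\theta^{2l}\,(2-2q_2)^l .
\]
The coefficients are nonnegative, $0\le 2-2q_2\le1$, and the sum equals $\nu_p$ at $q_2=\frac12$. Bounding $(2-2q_2)^l$ by $1$ for $l\ge2$, we get
\[
t^sH(\beta_0)\le\nu_p-\frac{s(s-1)}d\left(q_2-\frac12\right)\le\nu_p-c\left(q_2-\frac12\right).
\]
The last step uses $c\le C_\infty\le bs(s-1)\mu_4=s(s-1)/d$. Parts (ii) and (iii) of Lemma \ref{lm:const} show that $\Lambda\le2C_2-c$ in both dimensions. Consequently,
\[
\E|S_x|^p+cq\le\nu_p+\frac c2+(\Lambda-c)(q_2-q)\le\nu_p+\frac c2+\frac{C_2-c}2=\mu_p .
\]

\emph{Optimality.} One and two equal weights show that an admissible constant is at most $C_1$ and at most $C_2$. Let $2<p<4$ and take $x_j=1/n$ in \eqref{eq:fourier}. We have $\log f(y)=-y-by^2+O(y^3)$ near $0$, and $\sup_{y\ge\delta}|f(y)|<1$ for every $\delta>0$. Hence $n(e^{-u}-f(u/n)^n)\to bu^2e^{-u}$. For small fixed $\delta$, this expression lies between $0$ and $2bu^2e^{-u}$ when $u\le\delta n$, and the range $u>\delta n$ contributes an exponentially small amount to the integral. By dominated convergence, $n(\mu_p-\E|S_x|^p)\to C_\infty$. So an admissible constant is also at most $C_\infty$. \hfill\qed

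\subsection{Proofs of Theorems \ref{thm:diag} and \ref{thm:fixed}}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Let $\e>0$, $F(x)=\E P^p_\e(S_x)$ and $c<(1+\e)^{s-2}C_\infty$. Let $x$ maximise $F(x)+c\sum x_j^2$ over the simplex $\{x\in\R_+^n:\sum x_j=1\}$, with $x_1$ its largest coordinate. If $x_j<x_1$ for some $j$, then \eqref{eq:d2} and Lemma \ref{lm:super} give
\[
(\partial_1-\partial_j)\Big(F+c\sum_i x_i^2\Big)=2(x_1-x_j)(c-bK_{1j})<0 .
\]
Moving a little mass from $x_1$ to $x_j$ would then increase the function. So the maximiser is $(\frac1n,\dots,\frac1n)$. Letting $\e\downarrow0$ and $c\uparrow C_\infty$ proves the inequality.

As in Case 2 above, a constant that works for all $n$ also works in \eqref{eq:main}. Hence it cannot exceed $C_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $p\ge4$. Apply Lemma \ref{lm:three} to $\Psi=P^p_\e$ and let $\e\downarrow0$. We find that $\E|S_x|^p$ is nondecreasing in the product of any three coordinates, when their sum, their sum of squares and the other coordinates are fixed. Under the same constraints, $\sum x_j^3$ is strictly increasing in this product.

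Among the maximisers of $\E|S_x|^p$, choose one with the largest $\sum x_j^3$. It has no three coordinates with $x_i\ge x_j>x_k$, since their product could be increased. So all its coordinates, except possibly the largest, are equal. Among the minimisers, choose one with the smallest $\sum x_j^3$. It has no three coordinates with $x_i>x_j\ge x_k>0$. So all its positive coordinates, except possibly the smallest, are equal.

If $2<p<4$ and $p+d\ge6$, then $L^2P^p_\e$ is superharmonic. The same argument applies, with maximum and minimum interchanged.

Finally, let $p\ge4$, append zeros to $x$, and let $n\to\infty$ with $q$ fixed. The maximiser is $(t_n,\frac{1-t_n}{n-1},\dots,\frac{1-t_n}{n-1})$ with $t_n^2+\frac{(1-t_n)^2}{n-1}=q$, so $t_n\to\sqrt q$. The central limit theorem gives \eqref{eq:env} and its sharpness.
\end{proof}

\end{document}
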